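\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\va}{\varepsilon}
\newcommand{\Bc}{\mathcal{B}}
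\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}
\title[The Larson--Radford theorem]{The Larson--Radford theorem for quasi-Hopf algebras and finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite dimensional quasi-Hopf algebra in characteristic zero is semisimple if and only if it is unimodular and has a normalized cointegral, and that unimodularity cannot be omitted. More generally, we extend the Larson--Radford theorem to every tensor functor between finite tensor categories. This gives a converse to Ocneanu rigidity with coefficients.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Larson and Radford \cite{lr1} proved that a finite dimensional cosemisimple Hopf algebra in characteristic zero is semisimple. The converse follows by passing to the dual Hopf algebra. Bulacu and Torrecillas \cite{bt} proposed to extend this theory to quasi-Hopf algebras. Building on the integral theory of Hausser and Nill \cite{hn2}, they call a finite dimensional quasi-Hopf algebra $H$ cosemisimple if it has a \emph{normalized} left cointegral, that is, a left cointegral $\lambda$ with $\lambda(S^{-1}(\alpha)\beta)=1$. They showed that the representation-theoretic rank of the quantum double $D(H)$ is non-zero exactly when $H$ is both semisimple and cosemisimple. Whether either property implies the other was left open.

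One implication follows from known results. If $H$ is semisimple in characteristic zero, then $D(H)$ is semisimple by a theorem of Etingof, Nikshych and Ostrik \cite{eno2}, and so $H$ has a normalized cointegral \cite[Corollary 5.2]{bc2}. The opposite implication cannot be obtained by duality, because $H^*$ is not associative. For the same reason the original proof is not available. It rests on the positivity of a sum indexed by the simple $H^*$-modules, and a cosemisimple quasi-Hopf algebra comes with no semisimple category over which to take such a sum. As far as we know, this implication has remained open. We settle it as follows.

\begin{theorem}\label{thA}
A finite dimensional quasi-Hopf algebra over a field of characteristic zero is semisimple if and only if it is unimodular and has a normalized left cointegral.
\end{theorem}

Unimodularity has to be assumed. We give a twist of Sweedler's four dimensional Hopf algebra which has a normalized left cointegral. Thus the definition in \cite{bt} is not invariant under twisting, whereas its conjunction with unimodularity is.

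We deduce Theorem \ref{thA} from a statement about tensor categories. A tensor functor $F:\Cc\to\Dc$ has a centralizer $\Zc(F)$, with a forgetful functor $\Zc(F)\to\Dc$. We call $F$ \emph{cosemisimple} if the unit of $\Zc(F)$ is a direct summand of the object induced from the unit of $\Dc$. For the forgetful functor on the modules over a Hopf algebra, this is the usual cosemisimplicity. For $F=\id_\Cc$ the centralizer is the center $\Zc(\Cc)$, and we say that $\Cc$ is cosemisimple. This last condition is the semisimplicity of the central Hopf monad in the sense of Brugui\`eres and Virelizier \cite{bv1}. For pivotal fusion categories they showed that it amounts to the invertibility of the global dimension \cite{bv2}. See also the cosemisimple unimodular categories of Shimizu \cite[Definition 4.13]{sh3}.

\begin{theorem}\label{thB}
Let $F:\Cc\to\Dc$ be a tensor functor between finite tensor categories over an algebraically closed field of characteristic zero. Then $F$ is cosemisimple if and only if $\Cc$ is semisimple. In particular, every cosemisimple finite tensor category is a fusion category.
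\end{theorem}

We give three applications. The vanishing of Davydov--Yetter cohomology with coefficients, proved for fusion categories in \cite{ghs}, fails in every positive degree for every tensor functor with non-semisimple source. A unimodular finite tensor category is semisimple as soon as its algebra of class functions is. Finally, a non-degenerate braided finite tensor category is semisimple if it contains a connected commutative exact algebra with split unit and semisimple category of local modules. The last result should be compared with McRae's criterion \cite{mc}, in which the algebra is assumed to have non-zero dimension.

The new case of Theorem \ref{thB} is $F=\id_\Cc$, and we prove it by a trace argument. Let $L\in\Zc(\Cc)$ be the object induced from the unit. For a non-semisimple pivotal Hopf algebra, the dimension of $L$ is $\Tr(S^2)=0$. This alone does not prevent $\one$ from being a summand of $L$. We show that, in a non-semisimple pivotal category, \emph{every} endomorphism of $L$ in the center has trace zero. The positivity that we use is that of Frobenius--Perron dimensions, which does not require semisimplicity.

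In Section \ref{s3} we describe the endomorphisms of $L$ by means of objects carrying an action of a symmetric algebra. This is a categorical form of the pseudo-traces of Miyamoto \cite{mi} and Arike \cite{ar}. In Section \ref{s4} we compute the traces of such endomorphisms. The computation exchanges the order of two traces, in the spirit of \cite{bn}, and then uses the fact that the regular element is a multiple of an idempotent, as Larson and Radford do in \cite{lr2}. Theorem \ref{thB} and its applications are proved in Section \ref{s5}. The passage from $\id_\Cc$ to a general $F$ uses \cite{eno2}, so we do not obtain a new proof of the classical theorem. Quasi-Hopf algebras are treated in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Finite tensor categories}
Until Section \ref{s6}, the field $k$ is algebraically closed of characteristic zero. We follow \cite{egno} and treat monoidal categories as strict. Tensor functors are $k$-linear and exact. We write $X\ot f$ for $\id_X\ot f$, $M^\vee$ for the dual of a vector space $M$, and $\Tr$ for the trace of a linear map.

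Let $\Cc$ be a finite tensor category, with simple objects $V_1,\dots,V_n$ and projective covers $P_1,\dots,P_n$. The left dual of $X$ is $X^*$, with evaluation $\ev_X:X^*\ot X\to\one$. Projective objects coincide with injective ones, and they are stable under duality and under tensoring with arbitrary objects \cite[Section 6.1]{egno}. In particular, $\Cc$ is semisimple if $\one$ is projective.

Let $w$ be a ring homomorphism from the Grothendieck ring of $\Cc$ to $k$. For an endomorphism $f$ in $\Cc$ we put
\[
\Tr_w(f)=\sum_i w(V_i)\Tr\big(\Hom(P_i,f)\big).
\]
This is zero if $f$ is nilpotent, and equals $w(\im f)$ if $f$ is idempotent. In the split Grothendieck ring of projective objects, with coefficients in $k$, consider $Q_w=\sum_i w(V_i)[P_i^*]$. We have $\Hom(P_i\ot X,V_j)\cong\Hom(P_i,V_j\ot X^*)$, so $P_j$ occurs in $P_i\ot X$ with multiplicity $[V_j\ot X^*:V_i]$. Taking duals gives $[X^*]Q_w=w(X^*)Q_w$, and therefore
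\begin{equation}\label{Q}
Q_w^2=D_wQ_w,\qquad\text{where}\quad D_w=\sum_i w(V_i)w(P_i^*).
\end{equation}

We need two choices of $w$. The Frobenius--Perron dimensions of the objects of $\Cc$ generate a number field, which we embed in $k$. This gives a homomorphism $\FP$ that is non-zero on every non-zero object, and $D_{\FP}=\FPdim(\Cc)\neq0$.

For the second choice, let $\Cc$ be pivotal. Then there are coevaluations $c_X:\one\to X^*\ot X$ such that, for all $f:X\to Y$,
\begin{equation}\label{p1}
c_{X\ot Y}=(Y^*\ot c_X\ot Y)c_Y,\qquad (f^*\ot Y)c_Y=(X^*\ot f)c_X,
\end{equation}
and the following map is bijective:
\begin{equation}\label{p2}
\Hom(X\ot Y,Y')\to\Hom(Y,X^*\ot Y'),\qquad g\mapsto (X^*\ot g)(c_X\ot Y).
\end{equation}
The categorical trace of $f\in\End(X)$ is $\tr(f)=\ev_X(X^*\ot f)c_X$. It is additive on endomorphisms of short exact sequences \cite[Section 4.7]{egno}, and $d(X)=\tr(\id_X)$ defines a ring homomorphism. Every endomorphism preserves the socle series, so
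\begin{equation}\label{trd}
\tr=\Tr_d.
\end{equation}
If $d(P)\neq0$ for a projective object $P$, then $\one$ is a summand of $P^*\ot P$. Hence $D_d=0$ when $\Cc$ is not semisimple.

\subsection{The center construction and cosemisimplicity}
The coend of a functor on $\Cc^{\rm op}\times\Cc$ which is linear and exact in each variable can be computed on the projective objects, or on a single projective generator \cite[Section 5.1]{kl}. It is thus a finite colimit, and exact functors preserve it. We consider
\[
L=\int^{X\in\Cc}X^*\ot X,\qquad \iota_X:X^*\ot X\to L.
\]
Define $\omega_Y:Y^*\ot L\ot Y\to L$ and $\va:L\to\one$ by
\[
\omega_Y(Y^*\ot\iota_X\ot Y)=\iota_{X\ot Y},\qquad \va\iota_X=\ev_X.
\]

Let $F:\Cc\to\Dc$ be a tensor functor between finite tensor categories. The objects of the tensor category $\Zc(F)$ are objects $M\in\Dc$ with a half-braiding $M\ot F(X)\cong F(X)\ot M$. Equivalently, they are the modules over the monad $M\mapsto\int^X F(X)^*\ot M\ot F(X)$; see \cite{ds,ghs}. The unit is $\one$ with the action given by $\ev$. The free module on $\one$ is $F(L)$ with the action $F(\omega)$. By adjunction, $F(\va)$ spans $\Hom_{\Zc(F)}(F(L),\one)$. So the definition given in the Introduction takes the following form.

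\begin{definition}\label{def}
The functor $F$ is \emph{cosemisimple} if there is a morphism $\Lambda:\one\to F(L)$ in $\Dc$ such that, for all $Y\in\Cc$,
\begin{equation}\label{int}
F(\omega_Y)\big(F(Y)^*\ot\Lambda\ot F(Y)\big)=\Lambda\,\ev_{F(Y)},\qquad F(\va)\Lambda=\id_\one.
\end{equation}
The category $\Cc$ is \emph{cosemisimple} if $\id_\Cc$ is.
\end{definition}

Taking $F=\id_\Cc$, we regard $L$ as an object of $\Zc(\Cc)$. Up to duality, $\End_{\Zc(\Cc)}(L)$ is Shimizu's algebra of class functions \cite{sh2}. Since $L$ is free, $\varphi\mapsto\varphi\iota_\one$ is a bijection from this algebra to $\Hom(\one,L)$, and
\begin{equation}\label{free}
\varphi\,\iota_Y=\omega_Y(Y^*\ot\varphi\iota_\one\ot Y).
\end{equation}
If $\Cc$ is pivotal, the \emph{character} of $V\in\Cc$ is the element $\chi_V\in\End_{\Zc(\Cc)}(L)$ with $\chi_V\iota_\one=\iota_Vc_V$.

\subsection{Symmetric algebras}
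A linear form $s$ on a finite dimensional algebra $B$ is symmetric if $s(bb')=s(b'b)$ for all $b,b'$. We call it \emph{null} if it also vanishes on every idempotent. The value of a symmetric form on an idempotent $e$ is an additive function of the isomorphism class of $eB$. Every indecomposable projective $B\ot B'$-module has the form $eB\ot e'B'$, so a tensor product of null forms is null.

The pair $(B,s)$ is a symmetric algebra if $s$ is symmetric and the pairing $s(bb')$ is non-degenerate. We then denote by $\{b_r\}$ and $\{b^r\}$ dual bases for this pairing. They satisfy
\begin{equation}\label{cas}
\sum_r bb_r\ot b^r=\sum_r b_r\ot b^rb\qquad\text{for all }b\in B.
\end{equation}
The next lemma is a standard consequence of Higman's criterion; see \cite{br}.

\begin{lemma}\label{hig}
Let $(B,s)$ be a symmetric algebra, $\Pi$ a finite dimensional right $B$-module, and $\varpi:\Pi\to\Pi$ a linear map with $\sum_r\varpi(mb_r)b^r=m$ for all $m\in\Pi$. For every idempotent $y\in\End_B(\Pi)$ there are finitely many idempotents $e_l\in B$ such that $\Tr(y\varpi)=\sum_l s(e_l)$.
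\end{lemma}

\begin{proof}
By (\ref{cas}), $m\mapsto\sum_r\varpi(mb_r)\ot b^r$ is a $B$-linear section of the action $\Pi\ot B\to\Pi$. So $\Pi$ is projective, and $y\Pi\cong\bigoplus_l e_lB$ for some idempotents $e_l$. Write $y=\sum_l i_lp_l$, where $i_l:B\to\Pi$ and $p_l:\Pi\to B$ are $B$-linear and $p_li_l(1)=e_l$. Then
\[
\Tr(i_lp_l\varpi)=\Tr(p_l\varpi i_l)=\sum_r s\big(p_l\varpi i_l(b_r)\,b^r\big)=s\big(p_li_l(1)\big)=s(e_l).\qedhere
\]
\end{proof}

\section{The endomorphisms of the induced object}\label{s3}

In this section and the next, $\Cc$ is pivotal. Characters do not span $\End_{\Zc(\Cc)}(L)$ in general \cite{sh2}. We describe the remaining endomorphisms by a formula close to the one for characters.

\begin{definition}
A \emph{presentation} of $\varphi\in\End_{\Zc(\Cc)}(L)$ consists of an object $V\in\Cc$, a symmetric algebra $(B,s)$ and an algebra map $B\to\End(V)$, with the following property. For every projective $Y$ there is $\pi_Y\in\End(V\ot Y)$ such that
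\begin{align}
&\sum_r(b_r\ot Y)\,\pi_Y\,(b^r\ot Y)=\id_{V\ot Y},\label{pr1}\\
&\varphi\,\iota_Y=\iota_{V\ot Y}\,\big((V\ot Y)^*\ot\pi_Y\big)\,(Y^*\ot c_V\ot Y).\label{pr2}
\end{align}
The presentation is \emph{null} if $s$ is null.
\end{definition}

By (\ref{free}), the character $\chi_V$ has a presentation with $B=k$ and $\pi_Y=\id$.

\begin{lemma}\label{comp}
If $(V,B,s)$ and $(V',B',s')$ are presentations of $\varphi$ and $\varphi'$, then $(V'\ot V,B'\ot B,s'\ot s)$ is a presentation of $\varphi'\varphi$. In particular, if $\varphi$ has a null presentation, then so does $\varphi^m$ for all $m\geq1$.
\end{lemma}

\begin{proof}
Put $\pi''_Y=\pi'_{V\ot Y}(V'\ot\pi_Y)$. Applying (\ref{pr2}) twice and using (\ref{p1}), we obtain (\ref{pr2}) for $\varphi'\varphi$ and $\pi''_Y$. The action of $B'$ commutes with $V'\ot\pi_Y$. So (\ref{pr1}) follows by summing first over the dual bases of $B'$ and then over those of $B$.
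\end{proof}

\begin{proposition}\label{dec}
Every $\varphi\in\End_{\Zc(\Cc)}(L)$ is the sum of a linear combination of characters and an endomorphism with a null presentation.
\end{proposition}

\begin{proof}
Identify $\Cc$, as a linear category, with the category of finite dimensional left modules over a finite dimensional algebra $A$. We first identify $\Hom(\one,L)$ with the space of symmetric forms on $A$.

The category of finite dimensional $A$-bimodules is the Deligne product of $\Cc^{\rm op}$ and $\Cc$, by means of $(X,Y)\mapsto\Hom_k(X,Y)$. By \cite[Proposition 1.11.2]{egno} there is an exact functor $\Theta$ from this category to $\Cc$ with
\[
\Theta(\Hom_k(X,Y))=X^*\ot Y,
\]
naturally in $X$ and $Y$. For a bimodule $M$, let $M^A$ be the set of $m\in M$ with $am=ma$ for all $a\in A$. We claim that there is a natural isomorphism
\[
\kappa:M^A\to\Hom(\one,\Theta(M))
\]
given on $\Hom_k(X,Y)^A=\Hom(X,Y)$ by $f\mapsto(X^*\ot f)c_X$. Indeed, this formula defines a bijection which is natural in $X$ and $Y$, by (\ref{p1}) and (\ref{p2}). The bimodule $J=\Hom_k(A,A^\vee)$ is an injective cogenerator, and its endomorphisms are spanned by those induced by endomorphisms of the left modules $A$ and $A^\vee$. So the formula is natural on direct sums of copies of $J$. Both functors of $M$ are left exact, hence it extends to a natural isomorphism $\kappa$. An epimorphism $A^r\to X$ and a monomorphism $Y\to(A^\vee)^r$ embed $\Hom_k(X,Y)$ in a sum of copies of $J$. Thus $\kappa$ is given by the stated formula for all $X$ and $Y$.

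The coend of $\Hom_k(X,X)$ is the bimodule $A^\vee$, with structure maps
\[
\tau_X:\End_k(X)\to A^\vee,\qquad \tau_X(f)(a)=\Tr(af),
\]
as one sees by computing it on $X=A$. Therefore $L=\Theta(A^\vee)$ and $\iota_X=\Theta(\tau_X)$. The space $(A^\vee)^A$ consists of the symmetric forms on $A$, and $\kappa$ identifies it with $\Hom(\one,L)$. The ordinary character $\tau_V(\id)$ of a module $V$ is sent to $\iota_Vc_V=\chi_V\iota_\one$.

Now write $\varphi\iota_\one=\kappa(t)$, and let $e_i\in A$ be idempotents with $Ae_i\cong P_i$. The ordinary character of $V_j$ takes the value $\delta_{ij}$ on $e_i$. After subtracting $\sum_i t(e_i)\chi_{V_i}$ from $\varphi$, we may thus assume that $t$ is null.

Let $V$ be the quotient of $A$ by the ideal $\{a\mid t(aA)=0\}$, regarded as a left $A$-module. The algebra $B=\End(V)$ consists of the right multiplications, and $s(b)=t(b(1))$ makes it a symmetric algebra. Idempotents lift along $A\to V$, so $s$ is null. We show that $(V,B,s)$ is a presentation of $\varphi$.

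Consider the bimodule endomorphism $\fn(f)=\sum_r b_rfb^r$ of $\End_k(V)$. Put $x_r=b_r(1)$ and $x^r=b^r(1)$; these are dual bases of $V$ for $t$. By (\ref{cas}), $\fn(f)$ commutes with $B$, so it is the left multiplication by $\sum_r f(x^r)x_r$. Taking $f(x)=t(x)1$ shows that $\id_V\in\im\fn$. Moreover,
\[
\Tr(af)=\sum_r t\big(af(x^r)x_r\big)=t\big(a\,\fn(f)(1)\big).
\]
Hence $\tau_V=\bar\tau\,\fn$ for a bimodule map $\bar\tau:\im\fn\to A^\vee$ with $\bar\tau(\id_V)=t$. Apply $\Theta$, and put $N=\Theta(\im\fn)$ and $c=\kappa(\id_V):\one\to N$. We obtain an epimorphism $q:V^*\ot V\to N$ and a monomorphism $j:N\to V^*\ot V$ such that
\[
jq=\sum_r(b^r)^*\ot b_r,\qquad jc=c_V,\qquad \iota_V=\Theta(\bar\tau)q,\qquad \varphi\iota_\one=\Theta(\bar\tau)c.
\]

If $Y$ is projective, there is $\gamma:Y\to V^*\ot V\ot Y$ with $(q\ot Y)\gamma=c\ot Y$. By (\ref{p2}) we can write $\gamma=(V^*\ot\pi_Y)(c_V\ot Y)$. The equality $(jq\ot Y)\gamma=c_V\ot Y$ is then (\ref{pr1}), in view of (\ref{p1}) and (\ref{p2}). Finally, (\ref{free}) gives
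\[
\varphi\,\iota_Y=\omega_Y(Y^*\ot\iota_V\ot Y)(Y^*\ot\gamma)=\iota_{V\ot Y}(Y^*\ot\gamma),
\]
which is (\ref{pr2}).
\end{proof}

\section{The trace formula}\label{s4}

We now compute $\Tr_w(\varphi)$ from a presentation of $\varphi$. The computation is possible because tensoring with a projective object factors through a semisimple category.

\begin{lemma}\label{split}
Let $W$ be projective. There are linear functors $\Phi_1,\dots,\Phi_n$ from $\Cc$ to finite dimensional vector spaces and an isomorphism
\begin{equation}\label{Phi}
Y\ot W\cong\bigoplus_j\Phi_j(Y)\ot_k P_j
\end{equation}
which is natural in $Y$.
\end{lemma}

\begin{proof}
Put $\Phi_j(Y)=\Hom(Y\ot W,V_j)^\vee\cong\Hom(Y,V_j\ot W^*)^\vee$. The largest semisimple quotient of $Y\ot W$ is naturally $\bigoplus_j\Phi_j(Y)\ot_kV_j$. Since $V_j\ot W^*$ is injective, $\Phi_j$ is exact, so $\Phi_j\cong\Hom(U_j,-)$ for some object $U_j$. By Yoneda's lemma, natural transformations from $\Phi_j(-)\ot_kP_j$ to a linear functor $G:\Cc\to\Cc$ correspond to morphisms $P_j\to G(U_j)$. As $P_j$ is projective, the natural epimorphism $\bigoplus_j\Phi_j(Y)\ot_kP_j\to\bigoplus_j\Phi_j(Y)\ot_kV_j$ therefore lifts to a natural morphism with values in $Y\ot W$. This is a morphism between projective objects which induces an isomorphism of their largest semisimple quotients. Hence it is an isomorphism.
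\end{proof}

Given any natural isomorphism (\ref{Phi}), an element $v\in\Phi_j(Y)$ determines a morphism $i_j(v):P_j\to Y\ot W$, and $\xi\in\Phi_j(Y)^\vee$ determines $p_j(\xi):Y\ot W\to P_j$. We have $p_{j'}(\xi)i_j(v)=\delta_{jj'}\xi(v)\id$. For $g:Y\to Y'$ and $\xi'\in\Phi_j(Y')^\vee$ we also have
\begin{equation}\label{ip}
\begin{gathered}
(g\ot W)\,i_j(v)=i_j(\Phi_j(g)v),\qquad p_j(\xi')\,(g\ot W)=p_j(\xi'\Phi_j(g)),\\
\sum_{j,l}i_j(v_l)p_j(v^l)=\id_{Y\ot W}.
\end{gathered}
\end{equation}
Here, and in similar sums below, $\{v_l\}$ and $\{v^l\}$ are dual bases of $\Phi_j(Y)$ and $\Phi_j(Y)^\vee$.

Fix $\varphi\in\End_{\Zc(\Cc)}(L)$ with a presentation $(V,B,s)$, and put
\[
\Pi=\bigoplus_j\Pi_j,\quad \Pi_j=\Hom(V\ot P_j,P_j),\qquad M=\int^{Y}\Hom(V\ot Y,Y),
\]
where $Y$ runs over the projective objects. Thus $M$ is spanned by the classes $[h]$ of morphisms $h:V\ot Y\to Y$, subject to $[h(V\ot g)]=[gh]$ for $g:Y\to Y'$ and $h:V\ot Y'\to Y$. Both $\Pi$ and $M$ are right $B$-modules by precomposition. The map
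\[
\fb:\Pi\to M,\qquad h\mapsto[h]
\]
is $B$-linear. Define $\varpi:\Pi\to\Pi$ by $\varpi(h)=h\pi_{P_j}$ for $h\in\Pi_j$. By (\ref{pr1}), it satisfies the hypothesis of Lemma \ref{hig}.

An object $X$ acts on $M$ by $T_X[h]=[h\ot X]$. The operator $T_X$ depends only on the isomorphism class of $X$, and
\[
T_{X\oplus X'}=T_X+T_{X'},\qquad T_{X\ot X'}=T_{X'}T_X.
\]
For a projective object $W$ with a chosen decomposition (\ref{Phi}), define
\[
\fa_W:M\to\Pi,\qquad [h]\mapsto\Big(\sum_l p_j(v^l)\,(h\ot W)\,(V\ot i_j(v_l))\Big)_j.
\]
This map is well defined by the first line of (\ref{ip}), and it is $B$-linear. For $X\ot W$ we may use the decomposition given by the functors $\Phi_j(-\ot X)$. With this choice,
\begin{equation}\label{ab}
\fb\,\fa_W=T_W,\qquad \fa_{X\ot W}=\fa_WT_X.
\end{equation}
The first equality follows from the second line of (\ref{ip}), and the second holds by definition.

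\begin{proposition}\label{exch}
Let $P$ be projective and $W=P^*$. For every choice of the decomposition \textup{(\ref{Phi})},
\[
\Tr\big(\Hom(P,\varphi)\big)=\Tr(\fa_W\,\fb\,\varpi).
\]
\end{proposition}

\begin{proof}
The functor $\Hom(P,-)$ is exact, and
\[
\Hom(P,Y^*\ot Y)\cong\Hom(Y\ot P,Y)\cong\Hom(Y,Y\ot W),
\]
where the first isomorphism is (\ref{p2}). Hence
\[
\Hom(P,L)\cong E:=\int^Y\Hom(Y,Y\ot W),
\]
with $Y$ projective. By (\ref{pr2}) and (\ref{p1}), $\varphi$ takes the class of $f:Y\ot P\to Y$ to the class of $\pi_Y(V\ot f)$. So it acts on the class of $g:Y\to Y\ot W$ in $E$ by
\begin{equation}\label{act}
[g]\mapsto[(\pi_Y\ot W)(V\ot g)]=[(V\ot g)\pi_Y].
\end{equation}

Next, consider the maps
\begin{align*}
&\bigoplus_j\Phi_j(P_j)\to E,&& u\mapsto[i_j(u)]\quad\text{for }u\in\Phi_j(P_j),\\
&E\to\bigoplus_j\Phi_j(P_j),&& [g]\mapsto\Big(\sum_l\Phi_j\big(p_j(v^l)g\big)v_l\Big)_j.
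\end{align*}
The second is well defined by (\ref{ip}), and it takes $[i_j(u)]$ to $u$. The two maps are mutually inverse, because in $E$ we have
\[
[g]=\sum_{j,l}[i_j(v_l)p_j(v^l)g]=\sum_{j,l}\big[i_j\big(\Phi_j(p_j(v^l)g)v_l\big)\big].
\]

Let $\{u_m\},\{u^m\}$ be dual bases for $\Phi_j(P_j)$, and let $\{v_l\},\{v^l\}$ be dual bases for $\Phi_j(V\ot P_j)$. Applying (\ref{act}) to $g=i_j(u_m)$, we find
\begin{equation}\label{sum}
\Tr\big(\Hom(P,\varphi)\big)=\sum_{j}\sum_{m,l}\Big\langle u^m,\ \Phi_j\big(p_j(v^l)(V\ot i_j(u_m))\pi_{P_j}\big)\,v_l\Big\rangle .
\end{equation}
Put $K_j=\Hom_k(\Phi_j(V\ot P_j),\Phi_j(P_j))$. The functor $\Phi_j$ gives a linear map $\Pi_j\to K_j$. Define $y_j:K_j\to\Pi_j$ on maps of rank one by
\[
y_j(u\ot\xi)=p_j(\xi)(V\ot i_j(u)).
\]
The $j$-th term of (\ref{sum}) is the trace of $\Phi_j\varpi y_j$ on $K_j$, computed in the basis $\{u_m\ot v^l\}$. It equals the trace of $y_j\Phi_j\varpi$ on $\Pi_j$. For $h\in\Pi_j$, (\ref{ip}) gives
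\[
y_j\Phi_j(h)=\sum_m p_j(u^m\Phi_j(h))(V\ot i_j(u_m))=\sum_m p_j(u^m)(h\ot W)(V\ot i_j(u_m)),
\]
which is the $j$-th component of $\fa_W\fb(h)$. Since $\varpi$ preserves each $\Pi_j$, summing over $j$ completes the proof.
\end{proof}

\begin{proposition}\label{formula}
Let $w$ be a ring homomorphism from the Grothendieck ring of $\Cc$ to $k$. There is $x\in\End_B(\Pi)$ such that
\[
x^3=D_wx^2,\qquad \Tr_w(\varphi)=\Tr(x\varpi),\qquad D_w\Tr_w(\varphi)=\Tr(x^2\varpi).
\]
\end{proposition}

\begin{proof}
Put
\[
\fa=\sum_iw(V_i)\fa_{P_i^*},\qquad T=\sum_iw(V_i)T_{P_i^*},\qquad x=\fa\fb.
\]
We have $T=\fb\fa$ by (\ref{ab}), and $T^2=D_wT$ by (\ref{Q}). Hence $x^3=\fa T^2\fb=D_wx^2$.

Let $\theta$ be the linear form on the split Grothendieck ring of projective objects given by $\theta([P^*])=\Tr(\Hom(P,\varphi))$. Proposition \ref{exch} gives $\Tr_w(\varphi)=\theta(Q_w)=\Tr(x\varpi)$. Together with (\ref{ab}), it also gives
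\[
\theta([P_i^*\ot P_j^*])=\Tr(\fa_{P_j^*}T_{P_i^*}\fb\varpi).
\]
Therefore $D_w\Tr_w(\varphi)=\theta(Q_w^2)=\Tr(\fa T\fb\varpi)=\Tr(x^2\varpi)$.
\end{proof}

We apply this formula twice, with $w=d$ for characters and with $w=\FP$ for null presentations.

\begin{theorem}\label{negl}
Let $\Cc$ be a pivotal finite tensor category which is not semisimple. Then $\tr(\varphi)=0$ for every $\varphi\in\End_{\Zc(\Cc)}(L)$. In particular, every direct summand of $L$ in $\Zc(\Cc)$ has dimension zero.
\end{theorem}

\begin{proof}
By Proposition \ref{dec}, it is enough to treat two cases.

Suppose that $\varphi=\chi_V$. Use the presentation with $B=k$, for which $\varpi=\id$, and take $w=d$ in Proposition \ref{formula}. Since $D_d=0$, we get $x^3=0$. By (\ref{trd}), $\tr(\varphi)=\Tr(x)=0$.

Suppose that $\varphi$ has a null presentation. Take $w=\FP$ and $D=D_{\FP}\neq0$. The relation $x^3=Dx^2$ shows that $y=x^2/D^2$ is an idempotent of $\End_B(\Pi)$. By Lemma \ref{hig},
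\[
\Tr_{\FP}(\varphi)=D\Tr(y\varpi)=0.
\]
By Lemma \ref{comp} the same argument applies to every power of $\varphi$, so $\Tr_{\FP}(\varphi^m)=0$ for all $m\geq1$. If $\varphi$ were not nilpotent, some polynomial in $\varphi$ without constant term would be a non-zero idempotent $e$. This would give $0=\Tr_{\FP}(e)=\FP(\im e)\neq0$. Thus $\varphi$ is nilpotent, and $\tr(\varphi)=0$ by (\ref{trd}).
\end{proof}

\section{The Larson--Radford theorem for tensor functors}\label{s5}

\subsection{The proof of Theorem \ref{thB}}
Theorem \ref{negl} shows that a cosemisimple pivotal category is semisimple, since $d(\one)=1$. To remove the pivotal hypothesis we use equivariantization \cite[Section 4.15]{egno}.

\begin{lemma}\label{equi}
Let a finite group $G$ act on a cosemisimple finite tensor category $\Cc$ by tensor autoequivalences. Then $\Cc^G$ is cosemisimple.
\end{lemma}

\begin{proof}
Let $U:\Cc^G\to\Cc$ be the forgetful functor, and mark the data attached to $\Cc^G$ with a tilde. The induction functor satisfies $U\Ind X=\bigoplus_{g}g(X)$. Let $i_X:X\to U\Ind X$ and $p_X:U\Ind X\to X$ be the inclusion and the projection for the summand $g=1$. They are natural in $X$, so there is a morphism $\zeta:L\to U\tilde L$ with
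\[
\zeta\,\iota_X=U(\tilde\iota_{\Ind X})(p_X^*\ot i_X).
\]
Since $p_Xi_X=\id$, we have $U(\tilde\va)\zeta=\va$. For $Y\in\Cc^G$, the canonical isomorphism $\Ind(X\ot UY)\cong\Ind(X)\ot Y$ carries $i_{X\ot UY}$ and $p_{X\ot UY}$ to $i_X\ot UY$ and $p_X\ot UY$. Composing with $UY^*\ot\iota_X\ot UY$, we deduce that
\[
U(\tilde\omega_Y)(UY^*\ot\zeta\ot UY)=\zeta\,\omega_{UY}.
\]
Consequently, if $\Lambda$ satisfies (\ref{int}) for $\id_\Cc$, then $\zeta\Lambda$ satisfies (\ref{int}) for the functor $U$.

The group $G$ acts on the spaces $\Hom_\Cc(UY,UY')$, compatibly with composition and tensor product, and its fixed points are the morphisms of $\Cc^G$. So every translate of $\zeta\Lambda$ also satisfies (\ref{int}) for $U$. The average of these translates is a morphism $\one\to\tilde L$ in $\Cc^G$ which satisfies (\ref{int}).
\end{proof}

\begin{proposition}\label{idcase}
A finite tensor category is cosemisimple if and only if it is semisimple.
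\end{proposition}

\begin{proof}
If $\Cc$ is semisimple, then so is $\Zc(\Cc)$ by \cite[Theorem 2.15]{eno2}. Hence the non-zero morphism $\va:L\to\one$ has a section in $\Zc(\Cc)$.

Conversely, let $\Cc$ be cosemisimple, and put $\sigma=(-)^{**}$. We use the pivotalization of \cite[Remark 3.1]{eno2}. By the categorical Radford formula \cite{eno1}, the tensor functor $\sigma^2$ is isomorphic to conjugation by an invertible object. This object has finite order, so there is a monoidal isomorphism $\delta:\id\to\sigma^m$ for some $m\geq1$. Monoidal isomorphisms are compatible with duals, hence $\sigma(\delta_X)=\delta_{\sigma(X)}$. Thus $\sigma$ and $\delta$ define an action of $G=\mathbb Z/m$ on $\Cc$. The objects of the finite tensor category $\Cc^G$ are the pairs $(X,a)$, where $a:X\to X^{**}$ is an isomorphism with $\sigma^{m-1}(a)\cdots\sigma(a)a=\delta_X$. The morphisms $a$ form a pivotal structure on $\Cc^G$.

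By Lemma \ref{equi} and Theorem \ref{negl}, $\Cc^G$ is semisimple. The functor $U$ has the exact right adjoint $\Ind$, so it preserves projective objects. Hence the unit of $\Cc$ is projective, and $\Cc$ is semisimple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
If $\Cc$ is semisimple, choose $\Lambda$ for $\id_\Cc$ by Proposition \ref{idcase}. Then $F(\Lambda)$ satisfies (\ref{int}).

Suppose that $F$ is cosemisimple, with $\Lambda$ as in Definition \ref{def}. We may replace $\Dc$ by the image of $F$, which is the finite tensor subcategory formed by the subquotients of the objects $F(X)$. Mark the data attached to $\Dc$ with a prime, and define $\rho:F(L)\to L'$ by $\rho F(\iota_X)=\iota'_{F(X)}$. Then $\Lambda'=\rho\Lambda$ satisfies $\va'\Lambda'=\id$, and
\[
\omega'_Y(Y^*\ot\Lambda'\ot Y)=\Lambda'\ev_Y
\]
holds for $Y=F(X)$. By adjunction, the difference of the two sides is a natural transformation $Y\to Y\ot L'$ between exact functors. If it vanishes on an object, it vanishes on all its subquotients. So $\Dc$ is cosemisimple, and it is semisimple by Proposition \ref{idcase}.

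It follows that the free module $F(L)$ is projective in $\Zc(F)$. Its summand $\one$ is then projective, so $\Zc(F)$ is a fusion category. Now $\Zc(F)$ is the category of $\Cc$-$\Dc$-bimodule endofunctors of $\Dc$. In other words, it is the dual of $\Cc\boxtimes\Dc^{\rm rev}$ with respect to the indecomposable semisimple module category $\Dc$, where rev denotes the reversed tensor product. By the double centralizer theorem \cite[Theorem 7.12.11]{egno}, $\Cc\boxtimes\Dc^{\rm rev}$ is in turn the dual of $\Zc(F)$. In characteristic zero, the dual of a fusion category with respect to a semisimple module category is semisimple \cite[Theorem 2.15]{eno2}. Hence $\Cc$ is semisimple.
\end{proof}

\subsection{Applications}
Gainutdinov, Haferkamp and Schweigert \cite{ghs} defined the Davydov--Yetter cohomology $H^m_{DY}(F;X,Y)$ with coefficients $X,Y\in\Zc(F)$. They showed that it vanishes for $m\geq1$ when $F$ is a functor between fusion categories. By \cite{fgs}, it is the relative Ext group of $X$ and $Y$ for the forgetful functor $\Zc(F)\to\Dc$. Here the allowed short exact sequences are those which split in $\Dc$, and the relatively projective objects are the summands of free modules.

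\begin{corollary}\label{DY}
Let $F:\Cc\to\Dc$ be a tensor functor between finite tensor categories, with $\Cc$ not semisimple. Then for every $m\geq1$ there is $Y\in\Zc(F)$ such that $H^m_{DY}(F;\one,Y)\neq0$.
\end{corollary}

\begin{proof}
By the projection formula, relatively projective objects are stable under tensoring with arbitrary objects. They are stable under duality as well, since $X^*$ is a summand of $X^*\ot X\ot X^*$, and likewise for right duals. Duality preserves the allowed sequences, so relatively projective objects are also relatively injective.

Suppose that $H^m_{DY}(F;\one,-)=0$. Then the $(m-1)$-st syzygy in a relatively projective resolution of $\one$ is relatively projective. If $m>1$, it is relatively injective and therefore splits off, so the preceding syzygy is relatively projective too. By descending induction, $\one$ is relatively projective. The epimorphism $F(\va)$ splits in $\Dc$, hence also in $\Zc(F)$. This contradicts Theorem \ref{thB}.
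\end{proof}

\begin{corollary}
A unimodular finite tensor category $\Cc$ is semisimple if and only if the algebra $\End_{\Zc(\Cc)}(L)$ is semisimple.
\end{corollary}

\begin{proof}
If $\Cc$ is semisimple, so is $\Zc(\Cc)$, and hence so is the algebra. For the converse, unimodularity means that the two adjoints of $\Zc(\Cc)\to\Cc$ are isomorphic \cite{sh1}. Thus there is a non-zero morphism $\Lambda:\one\to L$ in $\Zc(\Cc)$. Since $\va$ spans $\Hom_{\Zc(\Cc)}(L,\one)$, the non-zero element $\Lambda\va$ spans a right ideal. In a semisimple algebra its square cannot vanish. So $\va\Lambda\neq0$, and Proposition \ref{idcase} applies.
\end{proof}

\begin{corollary}
Let $\Bc$ be a non-degenerate braided finite tensor category, and let $A\in\Bc$ be a commutative exact algebra with $\Hom(\one,A)=k$. If $\one$ is a direct summand of $A$ and the category $\Bc_A^{\rm loc}$ of local $A$-modules is semisimple, then $\Bc$ is semisimple.
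\end{corollary}

\begin{proof}
By \cite{sy}, the category $\Cc=\Bc_A$ of $A$-modules is a finite tensor category, and $\Zc(\Cc)\simeq\Bc\boxtimes\overline{\Bc_A^{\rm loc}}$, where the bar reverses the braiding. On the factor $\Bc$, the forgetful functor $\Zc(\Cc)\to\Cc$ is the free module functor. Let $R$ be the right adjoint of the forgetful functor. For $X\in\Bc$ we have
\[
\Hom_{\Zc(\Cc)}(X,R(\one))\cong\Hom_A(X\ot A,A)\cong\Hom_\Bc(X,A).
\]
Since $\Bc_A^{\rm loc}$ is semisimple, $\Bc$ is a direct summand of the abelian category $\Zc(\Cc)$. So $A$, and hence $\one$, is a direct summand of $R(\one)$. The object $R(\one)$ is dual to $L$, thus $\Cc$ is cosemisimple. By Proposition \ref{idcase} it is semisimple, and then so are $\Zc(\Cc)$ and $\Bc$.
\end{proof}

\section{The Larson--Radford theorem for quasi-Hopf algebras}\label{s6}

Let $H=(H,\Delta,\va_H,\Phi,S,\alpha,\beta)$ be a finite dimensional quasi-Hopf algebra, with the conventions of \cite{bt}. The spaces of left integrals, right integrals and left cointegrals are one dimensional. We fix non-zero elements $t$, $r$ and $\lambda$ in them, respectively. The modular element $\mu$ is defined by $th=\mu(h)t$, and $H$ is unimodular if $kt=kr$. We use two facts.

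The first is \cite[Lemma 3.3]{bc1}, which states that for all $h,h'\in H$,
\begin{equation}\label{nak}
\lambda(S^{-1}(h)h')=\mu(h_1)\lambda(h'S(h_2)).
\end{equation}

The second concerns the double $D(H)=H^*\bowtie H$. Its modules form the center of the category of $H$-modules, and the forgetful functor is restriction to $H$ \cite{hn1}. We have $(\psi\bowtie h)h'=\psi\bowtie hh'$, and the counit is $\va_D(\psi\bowtie h)=\psi(S^{-1}(\alpha))\va_H(h)$. Bulacu and Caenepeel \cite[Section 5]{bc2} proved that the left integrals of $D(H)$ are spanned by an element of the form $\lambda'\bowtie r$. If $H$ is unimodular, then $\lambda'(h)=\lambda(h\beta)$.

\begin{proposition}\label{transl}
Let $k$ be algebraically closed. The category of finite dimensional $H$-modules is cosemisimple if and only if $H$ is unimodular and $\lambda(S^{-1}(\alpha)\beta)\neq0$.
\end{proposition}

\begin{proof}
The free object on the unit is $L=D(H)\ot_Hk$, and $\va(z\ot1)=\va_D(z)$. Since $D(H)$ is free as a right $H$-module, $z\ot1\mapsto zt$ identifies $L$ with the left ideal $H^*\bowtie t$ of $D(H)$. Morphisms of $D(H)$-modules $k\to L$ therefore correspond to left integrals of $D(H)$ which lie in $H^*\bowtie t$. A non-zero one exists if and only if $r\in kt$. In that case these morphisms are the multiples of $1\mapsto(\lambda'\bowtie1)\ot1$. The composite of this map with $\va$ is $\lambda'(S^{-1}(\alpha))=\lambda(S^{-1}(\alpha)\beta)$.
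\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Integrals and cointegrals are defined by linear equations, and in characteristic zero semisimplicity is unaffected by extension of scalars. So we may assume that $k$ is algebraically closed. The theorem then follows from Propositions \ref{idcase} and \ref{transl}.
\end{proof}

We finish by showing that unimodularity is needed in Theorem \ref{thA}.

\begin{example}
Sweedler's Hopf algebra $H_4$ has basis $1,g,x,gx$, with
\begin{gather*}
g^2=1,\qquad x^2=0,\qquad xg=-gx,\\
\Delta(g)=g\ot g,\quad \Delta(x)=x\ot1+g\ot x,\quad S(g)=g,\quad S(x)=-gx.
\end{gather*}
It is not semisimple. Its left integrals are spanned by $(1+g)x$, so $\mu(g)=-1$ and $\mu(x)=0$. Put $e=\frac12(1-g)$ and
\[
J=1\ot1+x\ot e,\qquad J^{-1}=1\ot1-x\ot e.
\]
Let $H$ be the quasi-Hopf algebra obtained by twisting $H_4$ by $J$ \cite{dr}. It has the same multiplication, counit and antipode, and hence the same $\mu$. Its comultiplication is $J\Delta J^{-1}$, and
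\[
\alpha=1-S(x)e,\qquad \beta=1+xe.
\]
Therefore
\[
S^{-1}(\alpha)\beta=(1-ex)(1+xe)=1+gx.
\]

Let $\lambda$ be a non-zero left cointegral on $H$. Since $(\mu\ot\id)(J)=1$, the right hand side of (\ref{nak}) can be computed with the comultiplication of $H_4$. For $h=g$ we get $\lambda(gh')=-\lambda(h'g)$, so $\lambda(1)=\lambda(g)=0$. For $h=x$ we get $\lambda(gxh')=\lambda(h'gx)$, and taking $h'=g$ gives $\lambda(x)=0$. It follows that
\[
\lambda(S^{-1}(\alpha)\beta)=\lambda(gx)\neq0.
\]
So $H$ has a normalized left cointegral but is not semisimple.
\end{example}

\begin{remark}
Theorems \ref{thA} and \ref{thB} fail in characteristic $p$, as the group algebra of a cyclic group of order $p$ shows. Our argument does not settle the positive characteristic question of Kaplansky, whether the antipode of every semisimple Hopf algebra is an involution.
\end{remark}

\begin{thebibliography}{99}

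\bibitem{ar} Y. Arike, Some remarks on symmetric linear functions and pseudotrace maps, Proc. Japan Acad. Ser. A Math. Sci. 86 (2010), 119--124.

\bibitem{bn} D. Ben-Zvi and D. Nadler, Secondary traces, arXiv:1305.7177.

\bibitem{br} M. Brou\'e, Higman's criterion revisited, Michigan Math. J. 58 (2009), 125--179.

\bibitem{bv1} A. Brugui\`eres and A. Virelizier, Hopf monads, Adv. Math. 215 (2007), 679--733.

\bibitem{bv2} A. Brugui\`eres and A. Virelizier, On the center of fusion categories, Pacific J. Math. 264 (2013), 1--30.

\bibitem{bc1} D. Bulacu and S. Caenepeel, Integrals for (dual) quasi-Hopf algebras. Applications, J. Algebra 266 (2003), 552--583.

\bibitem{bc2} D. Bulacu and S. Caenepeel, On integrals and cointegrals for quasi-Hopf algebras, J. Algebra 351 (2012), 390--425; numbering as in arXiv:1103.2263.

\bibitem{bt} D. Bulacu and B. Torrecillas, The representation-theoretic rank of the doubles of quasi-quantum groups, J. Pure Appl. Algebra 212 (2008), 919--940.

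\bibitem{ds} B. Day and R. Street, Centres of monoidal categories of functors, Contemp. Math. 431 (2007), 187--202.

\bibitem{dr} V. G. Drinfeld, Quasi-Hopf algebras, Leningrad Math. J. 1 (1990), 1419--1457.

\bibitem{egno} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, Tensor categories, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{eno1} P. Etingof, D. Nikshych and V. Ostrik, An analogue of Radford's $S^4$ formula for finite tensor categories, Int. Math. Res. Not. 2004, no. 54, 2915--2933.

\bibitem{eno2} P. Etingof, D. Nikshych and V. Ostrik, On fusion categories, Ann. of Math. 162 (2005), 581--642.

\bibitem{fgs} M. Faitg, A. M. Gainutdinov and C. Schweigert, Davydov--Yetter cohomology and relative homological algebra, arXiv:2202.12287.

\bibitem{ghs} A. M. Gainutdinov, J. Haferkamp and C. Schweigert, Davydov--Yetter cohomology, comonads and Ocneanu rigidity, arXiv:1910.06094.

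\bibitem{hn1} F. Hausser and F. Nill, Doubles of quasi-quantum groups, Comm. Math. Phys. 199 (1999), 547--589.

\bibitem{hn2} F. Hausser and F. Nill, Integral theory for quasi-Hopf algebras, arXiv:math/9904164.

\bibitem{kl} T. Kerler and V. Lyubashenko, Non-semisimple topological quantum field theories for 3-manifolds with corners, Lecture Notes in Math. 1765, Springer, 2001.

\bibitem{lr1} R. G. Larson and D. E. Radford, Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple, J. Algebra 117 (1988), 267--289.

\bibitem{lr2} R. G. Larson and D. E. Radford, Semisimple cosemisimple Hopf algebras, Amer. J. Math. 110 (1988), 187--195.

\bibitem{mc} R. McRae, On semisimplicity of module categories for finite non-zero index vertex operator subalgebras, arXiv:2103.07657.

\bibitem{mi} M. Miyamoto, Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness, Duke Math. J. 122 (2004), 51--91.

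\bibitem{sh1} K. Shimizu, On unimodular finite tensor categories, Int. Math. Res. Not. 2017, no. 1, 277--322.

\bibitem{sh2} K. Shimizu, The monoidal center and the character algebra, J. Pure Appl. Algebra 221 (2017), 2338--2371.

\bibitem{sh3} K. Shimizu, Integrals for finite tensor categories, Algebr. Represent. Theory 22 (2019), 459--493; numbering as in arXiv:1702.02425.

\bibitem{sy} K. Shimizu and H. Yadav, Commutative exact algebras and modular tensor categories, preprint, 2024.

\end{thebibliography}
\end{document}
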